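\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\PP}{\mathbb{P}_{\varphi}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[A short proof of the absence of local anomalous dissipation]{A short proof of the absence of local anomalous dissipation in 2D flows away from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barker, Lopes Filho and Nussenzveig Lopes proved that planar no-slip Navier-Stokes flows have no anomalous dissipation in the interior for a short time, provided the energy is bounded, the initial vorticity is bounded in $L^p_{\loc}$ for some $p>1$, and the velocity is bounded in $L^{1+}_tL^\infty_{x,\loc}$. We derive their theorem, including the interior $L^p$ bound on the vorticity, from one differential inequality that is valid for all $1<p<\infty$. No change of variables, covering, case distinction or iteration is needed.

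We also give short proofs of their two results on local energy balance. In the second of these, the $L^{1+}_tL^\infty_{x,\loc}$ hypothesis and the restriction to short times turn out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega\subset\mathbb{R}^2$ be a bounded domain with sufficiently smooth boundary. For $\nu>0$, let $u^\nu$ be the Leray-Hopf solution of
\begin{equation}\label{eq:NSE}
\begin{gathered}
\partial_tu^\nu+u^\nu\cdot\nabla u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\qquad \dv u^\nu=0,\\
u^\nu|_{\partial\Omega}=0,\qquad u^\nu(\cdot,0)=u_0^\nu.
\end{gathered}
\end{equation}
Its vorticity $\omega^\nu=\curl u^\nu$ obeys
\begin{equation}\label{eq:vort}
\partial_t\omega^\nu+u^\nu\cdot\nabla\omega^\nu=\nu\Delta\omega^\nu.
\end{equation}
One speaks of \emph{anomalous dissipation} when $\nu|\nabla u^\nu|^2$ retains positive mass as $\nu\to0$. On the torus, \eqref{eq:vort} propagates $L^p$ bounds on the vorticity, and for $p>1$ these exclude the anomaly \cite{CFLS16}. A no-slip wall, however, creates vorticity. This leads to two questions.
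\begin{itemize}
\item[\textbf{Q1.}] When does the dissipation vanish at a positive distance from the wall?
\item[\textbf{Q2.}] Does the limiting Euler flow then balance its energy locally?
\end{itemize}
Barker, Lopes Filho and Nussenzveig Lopes \cite{BLL26} answered both under an interior bound on the velocity. The main purpose of this note is to give a simpler proof of their answer to \textbf{Q1}. That proof is contained in Section \ref{s:diss}.

\subsection{Main results}
\subsubsection{Conditions on the initial data}
Write $d(x):=\dist(x,\partial\Omega)$ and $\Omega(r):=\{x\in\Omega: d(x)\geq r\}$. We always take $u_0^\nu\in W^{1,2}_{0,\sigma}(\Omega)$ with
\begin{equation}\label{A}\tag{\textbf{Condition A}}
J:=\sup_{\nu>0}\|u_0^\nu\|_{L^2(\Omega)}<\infty.
\end{equation}
The first two theorems also require, for a fixed $1<p<\infty$,
\begin{equation}\label{B}\tag{\textbf{Condition B}}
M(r):=\sup_{\nu>0}\|\omega_0^\nu\|_{L^p(\Omega(r))}<\infty\quad\text{for all } r>0.
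\end{equation}

\subsubsection{Statement of results}
The main theorem is \cite[Theorem 1.1]{BLL26}, here with a time that does not depend on $p$.

\begin{theorem}\label{thm:main}
Assume \ref{A} and \ref{B}. Assume also that, for some $\varepsilon,T>0$ and some function $N:(0,\infty)\to(0,\infty)$,
\begin{equation}\label{C}\tag{\textbf{Condition C}}
\sup_{\nu>0}\|u^\nu\|_{L^{1+\varepsilon}(0,T;L^\infty(\Omega(r)))}\leq N(r)\quad\text{for all } r>0.
\end{equation}
Given a compact set $K\subset\Omega$, put
\begin{equation}\label{eq:tK}
\rho:=\tfrac12\dist(K,\partial\Omega),\qquad
t_K^*:=\min\Big\{T,\Big(\frac{\rho}{4N(\rho)}\Big)^{1+\frac1\varepsilon}\Big\}.
\end{equation}
Then
\begin{equation}\label{eq:main}
\sup_{\nu>0}\|\omega^\nu\|_{L^\infty(0,t_K^*;L^p(K))}<\infty
\quad\text{and}\quad
\lim_{\nu\to0}\nu\int_0^{t_K^*}\!\!\int_K|\nabla u^\nu|^2\,dxdt=0.
\end{equation}
\end{theorem}

The answer to \textbf{Q2} involves the large scale approximation $\PP(u^E)$ of the limit flow. Its local energy balance is recalled in Definition \ref{def:balance}. The next statement is \cite[Theorem 1.2]{BLL26}.\footnote{There $N(r)$ is listed among the parameters of $t_r^*$. The proof given there goes through Theorem \ref{thm:main} and so, like ours, uses $N$ at a smaller radius.}

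\begin{theorem}\label{thm:balance}
Under the hypotheses of Theorem \ref{thm:main}, there are a sequence $\nu\to0$ and a field $u^E$ such that, for every $r>0$ and with $t_r^*:=t^*_{\Omega(r)}$,
\[
u^\nu\to u^E\quad\text{in } L^3(\Omega(r)\times(0,t_r^*)),
\]
and $u^E$ is a weak Euler solution on this cylinder. Moreover, $\PP(u^E)$ satisfies the local energy balance in $\Omega_0\times(0,t_r^*)$ whenever $\varphi\in C_0^\infty(\Omega;[0,1])$ is supported in $\Omega(r)$ and $\Omega_0\Subset\{\varphi=1\}$ is open.
\end{theorem}

The last result strengthens \cite[Theorem 1.3]{BLL26}, which assumes \ref{C} in addition and gives the balance for a short time.

\begin{theorem}\label{thm:L3}
Assume only \ref{A}. Let $V\subset\Omega$ be open, let $S>0$, and suppose that $u^\nu\to u^E$ in $L^3_{\loc}(V\times(0,S))$ along a sequence $\nu\to0$. Then, along this sequence,
\[
\nu|\nabla u^\nu|^2\to0\quad\text{in } L^1_{\loc}(V\times(0,S)).
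\]
Moreover, $\PP(u^E)$ satisfies the local energy balance in $\Omega_0\times(0,S)$ whenever $\varphi\in C_0^\infty(V;[0,1])$ and $\Omega_0\Subset\{\varphi=1\}$ is open.
\end{theorem}

\subsection{Related works and strategy}
\subsubsection{Absence of local anomalous dissipation}
The plan of bounding the vorticity in $L^p$ and then interpolating comes from \cite{CFLS16}. With no-slip walls such a bound cannot be expected up to the boundary \cite{K17}, so a cut-off is needed. It produces two errors, one from transport and one from diffusion.

In \cite{BLL26} the transport error is handled on small balls, by a time-dependent dilation taken from Albritton and Dong \cite{AD23} and Chae and Wolf \cite{CW23}, followed by Gronwall's lemma and a covering. The diffusion error has size $\nu\iint|\omega^\nu|^p$, which the energy controls only when $p\leq2$. Larger $p$ are reached by a Moser-type iteration, which doubles the exponent and shrinks the ball and the time at each step.

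We keep the idea from these works that the region under study should recede at the maximal speed of the fluid. We build it into a weight,
\[
\chi(x,t)=\Big(d(x)-\rho-\int_0^t\|u^\nu(s)\|_{L^\infty(\Omega(\rho))}\,ds\Big)_+,
\]
as in classical domain of dependence arguments such as \cite{Kr70}. The transport error then has a good sign. (A different weight built from $d$ is used in \cite{D26} for Navier slip conditions.)

The main point is to estimate $w=\chi^2|\omega^\nu|$, with exactly this power of $\chi$. The diffusion error in the equation for $\int w^p$ then factors as
\begin{equation}\label{eq:idea}
\nu\int\chi^{2p-2}|\omega^\nu|^p=\nu\int|\omega^\nu|\,w^{p-1}.
\end{equation}
Whatever the value of $p$, only one factor of $\omega^\nu$ is left without a weight, and the energy inequality controls it. The other factor is absorbed using Ladyzhenskaya's inequality. This removes the iteration. The same computation bounds $\nu\iint w^{2p}$, and since $2p>2$, H\"older's inequality gives $\nu\iint w^2\to0$. Powers of a cut-off, and the gain from $L^p$ to $L^{2p}$ as in \cite{M64}, are standard tools. What we add is the use of \eqref{eq:idea} to close the estimate in one step.

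\subsubsection{Local energy balance}
The local energy balance of Duchon and Robert \cite{DR00} contains the pressure, for which no uniform bound is available here. The operator $\PP$ of \cite{CLM18,K23} was brought to the inviscid limit in \cite{BLL26} to avoid this difficulty, and we use the same formulation.

On the torus, strong $L^2$ compactness excludes anomalous dissipation \cite{LMP21,DP25}. De Rosa and Park \cite{DP25} use an $L^2$ bound on $\nu\Delta u^\nu$ at positive times, which \cite{BLL26} localizes by means of \ref{C}. We follow their idea of playing a bound on $\nu\Delta u^\nu$ against the compactness of $u^\nu$. When the compactness is in $L^3$, a bound in $L^{3/2}$ is enough, and we obtain it with a fixed cut-off and without \ref{C}.

\subsection{Further remarks}
\begin{remark}[Uniformity in the viscosity]
Our vorticity bound is $C(p,\Omega)\rho^{-2}(M(\rho)+J)$. It contains no power of $\nu$ or $T$, so it covers large as well as small viscosities.
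\end{remark}

\begin{remark}[On \ref{C}]
The proof of Theorem \ref{thm:main} uses this condition only through the inequality $\|u^\nu\|_{L^1(0,t_K^*;L^\infty(\Omega(\rho)))}\leq\rho/4$.
\end{remark}

\subsection{Notation}
\subsubsection{Constants and vectors}
The positive constants $c$ and $C$ depend only on $p$ and $\Omega$, and may vary between occurrences. We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $\curl f=\nabla^\perp\cdot f$.

\subsubsection{Function spaces and norms}
We abbreviate $\|\cdot\|_{L^q(\Omega)}$ to $\|\cdot\|_q$. The spaces $L^2_\sigma(\Omega)$ and $W^{1,2}_{0,\sigma}(\Omega)$ are the closures of the divergence-free test fields in $L^2$ and $W^{1,2}$. For scalar $f\in W^{1,2}_0(\Omega)$, Ladyzhenskaya's inequality \cite[Chapter III, Lemma 3.3]{T} reads
\begin{equation}\label{eq:Lady}
\|f\|_4^4\leq2\|f\|_2^2\|\nabla f\|_2^2.
\end{equation}
For vector fields $f\in W^{1,2}_0(\Omega)$, integration by parts gives
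\begin{equation}\label{eq:divcurl}
\|\nabla f\|_2^2=\|\curl f\|_2^2+\|\dv f\|_2^2.
\end{equation}

\subsubsection{Solution concepts}
We use the following classical facts, for which see \cite[Chapter III, \S3]{T} and \cite[Chapter V]{S}. For $u_0^\nu\in W^{1,2}_{0,\sigma}(\Omega)$, the Leray-Hopf solution of \eqref{eq:NSE} is unique, lies in $C([0,\infty);W^{1,2}_{0,\sigma}(\Omega))$, and is smooth in $\Omega\times(0,\infty)$. Its energy inequality, with \ref{A} and \eqref{eq:divcurl}, gives
\begin{equation}\label{eq:energy}
\sup_{t\geq0}\|u^\nu(t)\|_2\leq J,\qquad 2\nu\int_0^\infty\|\omega^\nu\|_2^2\,dt\leq J^2.
\end{equation}
A \emph{weak Euler solution} on a cylinder is a divergence-free $L^2$ field $u$ such that $\iint (u\cdot\partial_t\theta+u\otimes u:\nabla\theta)=0$ for all divergence-free test fields $\theta$ supported in that cylinder.

\section{Absence of local anomalous dissipation}\label{s:diss}
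In this section the hypotheses of Theorem \ref{thm:main} are in force, and we omit the superscript $\nu$.

\subsection{A priori estimate}
For $\rho>0$ and $(x,t)\in\Omega\times[0,T]$, let
\[
a(t):=\int_0^t\|u(s)\|_{L^\infty(\Omega(\rho))}\,ds,\qquad
\chi(x,t):=\big(d(x)-\rho-a(t)\big)_+.
\]
The weight $\chi$ is continuous, is locally Lipschitz for $t>0$, and vanishes outside $\Omega(\rho)$. As $|\nabla d|\leq1$, we have almost everywhere
\begin{equation}\label{eq:chi}
0\leq\chi\leq\diam\Omega,\qquad|\nabla\chi|\leq1,\qquad\partial_t\chi+u\cdot\nabla\chi\leq0.
\end{equation}

\begin{proposition}\label{prop:apriori}
For every $\nu>0$,
\begin{equation}\label{eq:apriori}
\sup_{0\leq t\leq T}\|\chi^2\omega\|_p^{2p}+\nu\int_0^T\|\chi^2\omega\|_{2p}^{2p}\,dt\leq C\big(M(\rho)+J\big)^{2p}.
\end{equation}
\end{proposition}

\begin{proof}
To justify the computation, we first replace $|s|^p$ by a $C^2$ function of quadratic growth. For $L\geq1$, define $\beta$ by
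\[
\beta(0)=\beta'(0)=0,\qquad\beta''(s)=p(p-1)\min\{|s|^{p-2},L\}.
\]
Then $\beta(s)$ increases to $|s|^p$ as $L\to\infty$. For $s\neq0$ and $0<\tau<1$, the ratio $\beta''(\tau s)/\beta''(s)$ lies between $1$ and $\tau^{p-2}$. Since $p>1$, Taylor's formula with integral remainder gives $|\beta'(s)|\leq C|s|\beta''(s)$ and $\beta(s)\geq cs^2\beta''(s)$. Hence $(\beta')^2\leq C\beta\beta''$, uniformly in $L$. By \eqref{eq:vort}, the locally Lipschitz function $g:=\beta(\omega)^{1/2}$ therefore satisfies
\begin{equation}\label{eq:g}
(\partial_t+u\cdot\nabla-\nu\Delta)g^2=-\nu\beta''(\omega)|\nabla\omega|^2\leq-c\nu|\nabla g|^2
\end{equation}
almost everywhere. Set
\[
w:=\chi^2g^{2/p},\qquad X(t):=\|w(t)\|_p,\qquad Z(t):=\|w(t)\|_{2p}.
\]
The function $X^p$ is locally Lipschitz on $(0,T]$. It is continuous at $t=0$, because $\beta''$ is bounded and $\omega\in C([0,T];L^2(\Omega))$. Also $X(0)\leq CM(\rho)$.

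Multiply \eqref{eq:g} by $\chi^{2p}$ and integrate by parts. By \eqref{eq:chi},
\[
\frac{d}{dt}X^p+c\nu\int_\Omega\chi^{2p}|\nabla g|^2\,dx\leq4p\nu\int_\Omega\chi^{2p-1}g|\nabla g|\,dx.
\]
Since $w^{p/2}=\chi^pg$, we have $|\nabla w^{p/2}|\leq\chi^p|\nabla g|+p\chi^{p-1}g$. Young's inequality thus yields
\begin{equation}\label{eq:cacc}
\frac{d}{dt}X^p+c\nu\|\nabla w^{p/2}\|_2^2\leq C\nu\int_\Omega\chi^{2p-2}g^2\,dx\leq C\nu\|\omega\|_2Z^{p-1}.
\end{equation}
In the last step we used $\chi^{2p-2}g^2=g^{2/p}w^{p-1}\leq|\omega|w^{p-1}$ and H\"older's inequality with $\frac12+\frac{p-1}{2p}+\frac1{2p}=1$.

Now multiply \eqref{eq:cacc} by $2X^p$. We have $Z^{2p}\leq2X^p\|\nabla w^{p/2}\|_2^2$ by \eqref{eq:Lady}, and $X\leq CZ$ because $\Omega$ is bounded. Therefore
\[
\frac{d}{dt}X^{2p}+c\nu Z^{2p}\leq C\nu\|\omega\|_2X^{p-1}Z^p\leq\frac c2\nu Z^{2p}+C\nu\|\omega\|_2^2X^{2p-2}.
\]
Let $A:=\max_{[0,T]}X<\infty$. Integrating in time and using \eqref{eq:energy}, we get
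\[
A^{2p}+\nu\int_0^TZ^{2p}\,dt\leq CM(\rho)^{2p}+CJ^2A^{2p-2}\leq\tfrac12A^{2p}+C\big(M(\rho)+J\big)^{2p}.
\]
Absorb $\frac12A^{2p}$ and let $L\to\infty$. Since $w$ increases to $\chi^2|\omega|$, monotone convergence gives \eqref{eq:apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ss:proofmain}
Take $\rho$ and $t_K^*$ from \eqref{eq:tK}, and let $U:=\Omega(3\rho/2)$. The interior of $U$ contains $K$. By H\"older's inequality, $a(t_K^*)\leq(t_K^*)^{\varepsilon/(1+\varepsilon)}N(\rho)\leq\rho/4$, so $\chi\geq\rho/4$ on $U\times[0,t_K^*]$. With $B:=C\rho^{-2}(M(\rho)+J)$, Proposition \ref{prop:apriori} gives, for all $\nu>0$,
\begin{equation}\label{eq:U}
\sup_{0\leq t\leq t_K^*}\|\omega(t)\|_{L^p(U)}\leq B,\qquad
\nu\int_0^{t_K^*}\!\!\int_U|\omega|^{2p}\,dxdt\leq B^{2p}.
\end{equation}
This proves the first assertion in \eqref{eq:main}.

Fix $\zeta\in C_0^\infty(\Omega;[0,1])$ supported in $U$ and equal to $1$ near $K$. Then
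\begin{equation}\label{eq:zeta}
\curl(\zeta u)=\zeta\omega+\nabla^\perp\zeta\cdot u,\qquad\dv(\zeta u)=\nabla\zeta\cdot u.
\end{equation}
Apply \eqref{eq:divcurl} to $\zeta u$, and then use H\"older's inequality and \eqref{eq:U}:
\begin{align*}
\nu\int_0^{t_K^*}\!\!\int_K|\nabla u|^2\,dxdt
&\leq2\nu\int_0^{t_K^*}\!\!\int_U|\omega|^2\,dxdt+2\nu T\|\nabla\zeta\|_\infty^2J^2\\
&\leq2(\nu T|\Omega|)^{1-\frac1p}B^2+2\nu T\|\nabla\zeta\|_\infty^2J^2.
\end{align*}
The right-hand side tends to zero with $\nu$. \qed

\begin{remark}[The rate]
For $1<p\leq2$, the proof in \cite{BLL26} shows that the dissipation is $O(\nu^{2-2/p})$. This also follows from \eqref{eq:U}: insert
\[
\|\omega\|_{L^2(U)}\leq\|\omega\|_{L^p(U)}^{p-1}\|\omega\|_{L^{2p}(U)}^{2-p}
\]
in the last display and apply H\"older's inequality in time. For $p\geq2$, the first bound in \eqref{eq:U} gives $O(\nu)$.
\end{remark}

\section{Local energy balance for the large scale approximation}
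\subsection{Definitions and derivations}
We recall the objects used in \cite{BLL26}, which are the planar versions of those in \cite{K23}. Let $\Delta^{-1}$ be convolution with $\frac1{2\pi}\log|x|$, and let $\varphi\in C_0^\infty(\Omega;[0,1])$. For a vector field $u$, set
\begin{align*}
h_\varphi(u)&:=\nabla\dv\Delta^{-1}(\varphi u)+\nabla^\perp\Delta^{-1}(u\cdot\nabla^\perp\varphi),\\
\PP(u)&:=\varphi u-h_\varphi(u),\\
\pi_\varphi(u)&:=-\textstyle\sum_{i,j}\partial_i\partial_j\Delta^{-1}(\varphi u_iu_j),\\
F_\varphi(u)&:=\nabla\dv\Delta^{-1}\big((u\cdot\nabla\varphi)u\big)-\nabla^\perp\dv\Delta^{-1}\big((u\cdot\nabla^\perp\varphi)u\big)\\
&\qquad+\nabla^\perp\Delta^{-1}(u\otimes u:\nabla\nabla^\perp\varphi).
\end{align*}
The last two are called $p^\varphi_{u\otimes u}$ and $F^\varphi_{u\otimes u}$ in \cite{BLL26}. Let $\Omega_0\Subset\{\varphi=1\}$ be open.

\begin{definition}[Local energy balance, \cite{BLL26}]\label{def:balance}
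Let $u$ be divergence-free and in $L^3_{\loc}(0,S;L^3(\supp\varphi))$, and write $v=\PP(u)$. For $\psi\in C_0^\infty(\Omega_0\times(0,S))$, put
\begin{align*}
\mathcal{E}_\psi(u):=\iint\Big[&-|v|^2\partial_t\psi-\big(|u|^2u+2\pi_\varphi(u)v\big)\cdot\nabla\psi\\
&+2u\otimes u:\nabla\big(\psi h_\varphi(u)\big)+2\psi F_\varphi(u)\cdot v\Big]\,dxdt.
\end{align*}
The \emph{local energy balance} for $\PP(u)$ in $\Omega_0\times(0,S)$ is the statement that $\mathcal{E}_\psi(u)=0$ for every such $\psi$.
\end{definition}

We need two properties of $\mathcal E_\psi$. Choose a compact set $K_0\subset\Omega_0$ and a compact interval $I\subset(0,S)$ with $\supp\psi\subset K_0\times I$.

\smallskip\noindent\textbf{Continuity.}
By the Calder\'on-Zygmund theorem and Young's convolution inequality, $\PP$ is bounded from $L^q(\supp\varphi)$ to $L^q(\Omega)$ for $1<q<\infty$. Likewise, the linear map $u\otimes u\mapsto\pi_\varphi(u)$ is bounded from $L^{3/2}(\supp\varphi)$ to $L^{3/2}(\Omega)$.

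If $\dv u=0$, then $\dv(\varphi u)=u\cdot\nabla\varphi$. Thus $h_\varphi(u)$ and $F_\varphi(u)$ are potentials of densities supported in $\supp\nabla\varphi$, which is at positive distance from $K_0$. The linear maps $u\mapsto(h_\varphi(u),\nabla h_\varphi(u))$ and $u\otimes u\mapsto F_\varphi(u)$ are therefore bounded from $L^1(\supp\varphi)$ to $L^\infty(K_0)$. By H\"older's inequality,
\begin{equation}\label{eq:cont}
\mathcal{E}_\psi\text{ is continuous on divergence-free fields in }L^3(\supp\varphi\times I).
\end{equation}

\smallskip\noindent\textbf{The viscous identity.}
Since $\Delta=\nabla\dv+\nabla^\perp\curl$ on vector fields, we have $\PP(f)=\nabla^\perp\Delta^{-1}(\varphi\curl f)$ for smooth $f$. So $\PP$ annihilates gradients and takes divergence-free values. For smooth divergence-free $u$,
\begin{align*}
\varphi\,u\cdot\nabla u&=\dv(\varphi u\otimes u)-(u\cdot\nabla\varphi)u,\\
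(u\cdot\nabla u)\cdot\nabla^\perp\varphi&=\dv\big((u\cdot\nabla^\perp\varphi)u\big)-u\otimes u:\nabla\nabla^\perp\varphi,
\end{align*}
and hence $-h_\varphi(u\cdot\nabla u)=\nabla\pi_\varphi(u)+F_\varphi(u)$. Applying $\PP$ to \eqref{eq:NSE}, we find that $v^\nu:=\PP(u^\nu)$ solves
\[
\partial_tv^\nu+u^\nu\cdot\nabla u^\nu+\nabla\pi_\varphi(u^\nu)+F_\varphi(u^\nu)=\PP(\nu\Delta u^\nu)\quad\text{in }\Omega_0\times(0,\infty).
\]
Multiply by $2\psi v^\nu$, write $v^\nu=u^\nu-h_\varphi(u^\nu)$ in the convective term, and integrate by parts on the left. The result is
\begin{equation}\label{eq:visc}
\mathcal{E}_\psi(u^\nu)=2\iint\psi\,\PP(u^\nu)\cdot\PP(\nu\Delta u^\nu)\,dxdt.
\end{equation}

\subsection{Proof of Theorem \ref{thm:balance}}
We establish strong convergence and then appeal to Theorem \ref{thm:L3}, which is proved independently below.

Let $\theta\in C_0^\infty(\Omega)$ be a divergence-free field. For $\nu\leq1$, \eqref{eq:NSE} and \eqref{eq:energy} give
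\[
\Big|\frac{d}{dt}\int_\Omega u^\nu\cdot\theta\,dx\Big|\leq J^2\|\nabla\theta\|_\infty+J\|\Delta\theta\|_2.
\]
Countably many such $\theta$ are dense in $L^2_\sigma(\Omega)$. By the Arzel\`a-Ascoli theorem and a diagonal argument, there is a sequence $\nu\to0$ along which $u^\nu(t)\rightharpoonup u^E(t)$ in $L^2(\Omega)$ for every $t\in[0,T]$. This sequence does not depend on $r$.

Fix $r$, take $\zeta$ as in Section \ref{ss:proofmain} for $K=\Omega(r)$, and let $V$ be the interior of $\{\zeta=1\}$. Then $\Omega(r)\subset V\subset\Omega(r/2)$. Let $t\leq t_r^*$ and $q:=\min\{p,2\}$. By \eqref{eq:U}, \eqref{eq:zeta} and the Calder\'on-Zygmund theorem, $\zeta u^\nu(t)$ is bounded in $W_0^{1,q}(\Omega)$. This space embeds compactly in $L^2(\Omega)$, since $q>1$. Hence $u^\nu(t)\to u^E(t)$ in $L^2(V)$. For two members of the sequence, H\"older's inequality and \ref{C} give
\[
\int_0^{t_r^*}\|u^\nu-u^{\nu'}\|_{L^3(V)}^3\,dt\leq2N(r/2)\Big(\int_0^{t_r^*}\|u^\nu-u^{\nu'}\|_{L^2(V)}^{2+\frac2\varepsilon}\,dt\Big)^{\frac{\varepsilon}{1+\varepsilon}}.
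\]
By \eqref{eq:energy} and dominated convergence, the right-hand side tends to zero as $\nu,\nu'\to0$. So $u^\nu\to u^E$ in $L^3(V\times(0,t_r^*))$. Passing to the limit in the weak form of \eqref{eq:NSE} shows that $u^E$ is a weak Euler solution there. Theorem \ref{thm:L3}, with $S=t_r^*$, gives the local energy balance. \qed

\subsection{Proof of Theorem \ref{thm:L3}}
Write $Q:=V\times(0,S)$.

\smallskip\noindent\textbf{Weak convergence of the viscous term.}
We claim that
\begin{equation}\label{eq:weak}
\nu\Delta u^\nu\rightharpoonup0\quad\text{weakly in } L^{3/2}_{\loc}(Q).
\end{equation}
By \eqref{eq:energy}, $\sigma:=(1+\nu|\omega^\nu|^2)^{1/2}$ is bounded in $L^2(Q)$, uniformly in $\nu$. The function $\gamma(s):=(1+\nu s^2)^{2/3}$ satisfies $\gamma''(s)\geq\frac49\nu(1+\nu s^2)^{-1/3}$. So \eqref{eq:vort} gives
\[
(\partial_t+u^\nu\cdot\nabla-\nu\Delta)\sigma^{4/3}=-\nu\gamma''(\omega^\nu)|\nabla\omega^\nu|^2\leq-\tfrac49\big|\nu\sigma^{-1/3}\nabla\omega^\nu\big|^2.
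\]
Testing against a nonnegative $\eta\in C_0^\infty(Q)$, we obtain
\begin{align*}
\frac49\iint\eta\,\big|\nu\sigma^{-1/3}\nabla\omega^\nu\big|^2\,dxdt
&\leq\iint\sigma^{4/3}(\partial_t\eta+u^\nu\cdot\nabla\eta+\nu\Delta\eta)\,dxdt\\
&\leq\|\sigma\|_{L^2(Q)}^{4/3}\|\partial_t\eta+u^\nu\cdot\nabla\eta+\nu\Delta\eta\|_{L^3(Q)}.
\end{align*}
The last expression is bounded along the sequence. Therefore
\[
\nu\Delta u^\nu=\sigma^{1/3}\cdot\nu\sigma^{-1/3}\nabla^\perp\omega^\nu
\]
is the product of a factor bounded in $L^6(Q)$ and a factor bounded in $L^2_{\loc}(Q)$. It is thus bounded in $L^{3/2}_{\loc}(Q)$. By \eqref{eq:energy} it tends to zero in the sense of distributions, which proves \eqref{eq:weak}.

\smallskip\noindent\textbf{Absence of anomalous dissipation.}
For $\eta$ as above,
\[
\nu\iint\eta|\nabla u^\nu|^2\,dxdt=\frac\nu2\iint|u^\nu|^2\Delta\eta\,dxdt-\iint\eta\,u^\nu\cdot\nu\Delta u^\nu\,dxdt.
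\]
The first term on the right is $O(\nu)$. The second tends to zero by \eqref{eq:weak} and the strong convergence of $u^\nu$ in $L^3_{\loc}(Q)$.

\smallskip\noindent\textbf{Local energy balance.}
Fix $\psi$ and $I$ as in \eqref{eq:cont}. As $\PP$ is linear and bounded, $\PP(u^\nu)$ converges strongly in $L^3(\Omega_0\times I)$, while $\PP(\nu\Delta u^\nu)\rightharpoonup0$ in $L^{3/2}(\Omega_0\times I)$ by \eqref{eq:weak}. So the right-hand side of \eqref{eq:visc} tends to zero, and \eqref{eq:cont} gives $\mathcal{E}_\psi(u^E)=0$. \qed

\end{document}
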